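\documentclass[11pt]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\X}{\mathfrak X}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}

\title{Casimirs in 3D magnetohydrodynamics: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Khesin, Peralta-Salas and Yang that the magnetic helicity and the cross-helicity generate all regular Casimirs of 3D magnetohydrodynamics. The original proof depends on the $C^1$-generic transitivity of incompressible flows. We replace that result by two explicit deformations in a flow box, a shear and a squeeze. The argument also applies to fields of class $C^k$ for every finite $k$.
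\end{abstract}

\section{Introduction}\label{intro}

An ideal incompressible fluid on a closed Riemannian three-manifold $M$ transports its vorticity $\omega=\curl v$ by volume-preserving diffeomorphisms. As a result it conserves the helicity
$$
H(\omega,\omega)=\int_M \omega\cdot\curl^{-1}\omega\,d\mu\,,
$$
which is a Casimir, i.e.\ an invariant of the coadjoint action of the group $\mathrm{SDiff}(M)$. A perfectly conducting fluid with a magnetic field $B$ has two Casimirs of this type, going back to Woltjer~\cite{Wo58}: the magnetic helicity $H(B,B)$ and the cross-helicity $H(\omega,B)$. The question of whether such lists are complete was raised by Arnold and Khesin~\cite[Section~I.9]{arkh}.

For functionals whose derivative has a continuous kernel in the $C^1$ topology, the uniqueness of helicity was proved by Kudryavtseva~\cite{Ku16} for flows with a cross section on manifolds with boundary, and by Enciso, Peralta-Salas and Torres de Lizaur~\cite{EnPeTo} on closed manifolds. Khesin, Peralta-Salas and Yang~\cite{KPY1} obtained the corresponding theorem in magnetohydrodynamics (MHD). All three proofs extract first integrals of the field from the derivative of the Casimir. They then show that these integrals are constant by appealing to Bessa's theorem~\cite{Besa} that a $C^1$-generic divergence-free field has a dense orbit. Most of the difficulty lies in that theorem. It is built on the Bonatti--Crovisier connecting lemma for pseudo-orbits~\cite{BoCr}, and one has to go into its proof to see that it holds for exact fields. A different approach, through invariant tori and the Poincar\'e--Birkhoff theorem, was developed in~\cite{KPY2} for $C^k$ fields with $k\ge4$. As explained there, it does not cover the $C^1$ case.

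In this paper we prove the theorem of~\cite{KPY1} using nothing from dynamics beyond flow boxes and Poincar\'e recurrence. There are two ideas. First, small \emph{shears} along a recurrent orbit add up, which is incompatible with a nonconstant first integral whose gradient depends continuously on the field. It follows that a regular Casimir, viewed as a function of $2$-forms, is invariant under all isotopies of $M$, including those that change the volume. Second, such an isotopy can \emph{squeeze} a flow box so that the field lines in one plane almost stop. An arbitrarily small perturbation then moves them sideways by a fixed distance, so no connecting lemma is needed.

Section~\ref{sec:settings} fixes the notation and states the theorem. The proof occupies Section~\ref{sec:proof} and has four steps. In Section~\ref{sec:appendix}, which is not needed for the main result, we adapt it to $C^k$ fields, including the cases $k=2,3$ left open in~\cite{KPY2}.

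\section{Geometric Settings}\label{sec:settings}

\subsection{Exact fields and 2-forms}\label{subsec:fields}

Throughout, $M$ is a closed, connected, oriented Riemannian three-manifold with volume form $d\mu$. We identify a vector field $B$ with the $2$-form $i_Bd\mu$ and denote both by the same letter. Thus $\curl a=da^\flat$, and a field is called exact if its $2$-form is. We write $\X(M)$ and $\X^1(M)$ for the spaces of exact fields of class $C^\infty$ and $C^1$. The operator $\curl^{-1}$ maps each of them continuously to itself.

The pullback $\phi^*B$ and the Lie derivative $L_vB$ are always those of the $2$-form. In particular, $\phi^*$ preserves $\X(M)$ for \emph{every} smooth map $\phi:M\to M$, invertible or not. For $B\in\X(M)$ and \emph{every} smooth field $v$, Cartan's formula gives
\begin{equation}\label{eq:cartan}
L_vB=\curl(B\times v)\,.
\end{equation}
This equals $[v,B]$ when $v$ is divergence-free. We shall use three standard facts.

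\begin{itemize}
\item[(a)] \emph{$\X(M)$ is dense in $\X^1(M)$ in the $C^1$ norm.} Split a $C^1$ primitive of $B$ by a partition of unity and mollify each piece in a chart.

\item[(b)] \emph{Each $B\in\X(M)$ is a $C^\infty$ limit of exact fields with finitely many zeros.} Take fields $b_1,\dots,b_n\in\X(M)$ that span every tangent space. By Sard's theorem, $B+\sum t_ib_i$ is transverse to the zero section for almost all $t\in\R^n$.

\item[(c)] \emph{Near a point where $B\in\X(M)$ does not vanish, there are coordinates in which $B=\partial_z$ and $d\mu=dx\wedge dy\wedge dz$.} Straighten $B$. The density of $d\mu$ is then independent of $z$, and its primitive in $x$ serves as the new coordinate $x$.
\end{itemize}
A product of three open intervals in the coordinates of (c) is called a \emph{flow box}. In it the fields $\partial_x,\partial_y,\partial_z$ correspond to the forms $dy\wedge dz$, $dz\wedge dx$, $dx\wedge dy$.

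\subsection{The coadjoint action and the two helicities}

The state of an ideal conducting fluid is a pair $\xi=(\omega,B)$ of exact fields. The Lie algebra of the MHD group $G=\mathrm{SDiff}(M)\ltimes\X^*(M)$ acts on such pairs by
\begin{equation}\label{eq:coadjoint}
\mathrm{ad}^*_{(v,A)}(\omega,B)=([\omega,v]-[A,B],\,[B,v])=-(L_v\omega+L_AB,\,L_vB)\,,
\end{equation}
where $v$ and $A$ are divergence-free, see~\cite{arkh,KPY1}. The MHD equations are $\partial_t\xi=\mathrm{ad}^*_{(v,A)}\xi$, with $v$ the fluid velocity and $A=\curl B$.

\begin{definition}
For exact fields $u=d\alpha$ and $w$, set
$$
H(u,w):=\int_M\alpha\wedge w=\int_M w\cdot\curl^{-1}u\,d\mu\,.
$$
This is a continuous symmetric bilinear form on $\X^1(M)$. The \emph{magnetic helicity} and the \emph{cross-helicity} are the two components of
$$
\mathfrak H(\omega,B):=\big(H(B,B),\,H(\omega,B)\big)\in\R^2\,.
$$
\end{definition}

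\subsection{The main theorem}

The following definition and theorem are those of~\cite{KPY1}.

\begin{definition}\label{def:regInt}
A $C^1$ functional $F:\X^1(M)\times\X^1(M)\to\R$ is a \emph{regular integral invariant} if

\noindent (i) it is preserved by the coadjoint action of $G$, generated by~\eqref{eq:coadjoint}, and

\noindent (ii) there is a continuous map $(K_1,K_2)$ of $\X^1(M)\times\X^1(M)$ to itself such that
$$
(DF)_\xi(u,w)=\int_M\big(K_1(\xi)\cdot u+K_2(\xi)\cdot w\big)\,d\mu
$$
for all $\xi$ and $(u,w)$ in $\X^1(M)\times\X^1(M)$.
\end{definition}

\begin{theorem}\label{thm:main}
For every regular integral invariant $F$ there is a $C^1$ function $f:\R^2\to\R$ such that
$$
F(\omega,B)=f\big(H(B,B),H(\omega,B)\big)\qquad\text{for all }(\omega,B)\in\X^1(M)\times\X^1(M)\,.
$$
\end{theorem}

Setting $\omega=0$, one recovers the theorem of~\cite{EnPeTo}.

\begin{corollary}\label{cor}
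A regular integral invariant that does not depend on $\omega$ is a $C^1$ function of $H(B,B)$.
\end{corollary}

\begin{remark}
Several parts of the proof are borrowed. The computation in Step~1, the two-stage deduction at the end of Step~3, and the use of $H$-orthogonal auxiliary fields in Step~4 come from~\cite{KPY1}, which builds on~\cite{EnPeTo}. Kudryavtseva~\cite{Ku16} works with $2$-forms and arbitrary isotopies, taking invariance under the latter as a hypothesis. The first integral $j$ of Step~3 appears in all three papers. Changing the derivative of a flow along an orbit without moving the orbit, as in Step~2, is the idea of Franks' lemma~\cite{Fr71}. The new ingredients are the direct proofs of Lemmas~\ref{lem:shear} and~\ref{lem:squeeze}. No result of these papers is assumed.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

We work with smooth pairs until the last line of the proof. Let $\cP=\X(M)\times\X(M)$, with the $C^1$ topology, and let $\cP_0\subset\cP$ consist of the pairs $\xi=(\omega,B)$ with $B\not\equiv0$. Let $\mathcal V$ be the space of continuous vector fields on $M$ with the uniform norm.

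\medskip
\noindent\textbf{Step 1:} We write down the invariance of $F$ infinitesimally. The maps $W_i:=\curl K_i:\cP\to\mathcal V$ are continuous, and their values are divergence-free in the sense of distributions. For smooth $1$-forms $\alpha_1,\alpha_2$, Stokes' theorem gives
\begin{equation}\label{eq:DF}
(DF)_\xi(d\alpha_1,d\alpha_2)=\int_M\alpha_1\wedge W_1(\xi)+\alpha_2\wedge W_2(\xi)\,.
\end{equation}
Define continuous maps $E_1,E_2:\cP\to\mathcal V$ by
$$
E_1:=W_1\times B\,,\qquad E_2:=W_1\times\omega+W_2\times B\,.
$$
By~\eqref{eq:cartan} and~\eqref{eq:DF}, for all smooth vector fields $v$ and $A$,
\begin{equation}\label{eq:variation}
(DF)_\xi(L_v\omega+L_AB,\,L_vB)=\int_M(E_1\cdot A+E_2\cdot v)\,d\mu\,.
\end{equation}
Since $F$ is invariant, the left-hand side vanishes when $v$ and $A$ are exact. Hence $E_1(\xi)$ and $E_2(\xi)$ are $L^2$-orthogonal to $\X(M)$.

\medskip
\noindent\textbf{Step 2:} Next we show that $E_1=E_2=0$, and deduce that $F$ is invariant under all isotopies.

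\begin{lemma}[Shear]\label{lem:shear}
Let $E:\cP\to\mathcal V$ be continuous. Suppose that for each $\xi=(\omega,B)$ the field $E(\xi)$ is $L^2$-orthogonal to $\X(M)$ and satisfies $E(\xi)\cdot B=0$ pointwise. Then $E=0$.
\end{lemma}

\begin{proof}
The orthogonality says that the continuous $1$-form $E(\xi)^\flat$ is closed as a distribution. So on any coordinate box it equals $dJ$ for a $C^1$ function $J$ (mollify and apply the Poincar\'e lemma), and $J$ is a first integral of $B$. Consequently, the Poincar\'e map between two transversals along an arc of a $B$-orbit preserves the restrictions of $E(\xi)^\flat$ to them: this is clear for short arcs and follows for long ones by composition. It also preserves the restrictions of the closed $2$-form $B$.

Suppose that $E(\xi)\ne0$ at some point. After a small change of $B$ we may assume that $B\neq0$ there as well. In a flow box around this point, $E(\xi)^\flat=dJ$ with $J=J(x,y)$. Rotating the coordinates $(x,y)$, we arrange that $J_x>0$ at the point. For another field $B'\in\X(M)$, write $E(\omega,B')^\flat=dJ'$ in the same box and put
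$$
\Lambda:=J_xJ'_y-J_yJ'_x\,.
$$
By continuity there are a small cylinder $U=\Sigma\times[0,\ell]$ inside the box, with $\Sigma$ an open disc, a neighborhood $\mathcal N$ of $B$, and constants $\varepsilon,C>0$ such that
\begin{equation}\label{eq:bounds}
J_x\ge\varepsilon\,,\qquad J'_x\ge\varepsilon\,,\qquad|\Lambda|\le C\qquad\text{on $U$, for all }B'\in\mathcal N\,.
\end{equation}

By Poincar\'e recurrence, some forward orbit of $B$ crosses $U$ infinitely often. Let $\{p_i\}\times[0,\ell]$, $i=1,\dots,N$, be $N$ consecutive crossings, where the points $p_i=(x_i,y_i)\in\Sigma$ need not be distinct. Fix $\kappa\in C_c^\infty(0,\ell)$ with $\int\kappa=1$, and a smooth function $h_0(x,y)$ supported in the unit disc and equal to $y^2/2$ near the origin. Set
$$
h(p):=\sum_{q\in\{p_1,\dots,p_N\}}r^2\,h_0\Big(\frac{p-q}{r}\Big)\,,\qquad
B':=B+\delta\,d\big(\kappa(z)\,h(x,y)\,dz\big)\,,
$$
where $r\le1$ is so small that the summands have disjoint supports in $\Sigma$. Then $\|h\|_{C^2}\le\|h_0\|_{C^2}$. We can therefore fix $\delta>0$, \emph{independent of $N$}, such that $B'\in\mathcal N$.

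Let us follow $\Lambda$ along the orbit. Near the $i$-th crossing, $B'=\partial_z+\delta\kappa(z)(y-y_i)\,\partial_x$. As $J'$ is a first integral of $B'$, for $(x,y)$ near $p_i$ we have
\begin{equation}\label{eq:shear}
J'(x,y,0)=J'\big(x+\delta(y-y_i),\,y,\,\ell\big)\,.
\end{equation}
Differentiating at $p_i$ and using~\eqref{eq:bounds}, we get
$$
\Lambda(p_i,0)-\Lambda(p_i,\ell)=\delta\,J_x(p_i)\,J'_x(p_i,\ell)\ge\delta\varepsilon^2\,.
$$
The arc from $(p_i,\ell)$ to $(p_{i+1},0)$ misses the support of $B'-B$, so $B$ and $B'$ have the same Poincar\'e map along it. This map preserves the restrictions of $dJ$, $dJ'$ and $dx\wedge dy$ to the horizontal discs, on which $dJ\wedge dJ'=\Lambda\,dx\wedge dy$. Hence $\Lambda(p_{i+1},0)=\Lambda(p_i,\ell)$. Summing over $i$,
$$
2C\ge\Lambda(p_1,0)-\Lambda(p_N,\ell)\ge N\delta\varepsilon^2\,,
$$
which is false for large $N$.
\end{proof}

Since $E_1\cdot B=0$, the lemma gives $E_1=0$. Then $E_2\cdot B=-E_1\cdot\omega=0$, so it also gives $E_2=0$. By~\eqref{eq:variation}, $(DF)_\xi(L_v\xi)=0$ for every $\xi\in\cP$ and every smooth field $v$, whatever its divergence.

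Let $\mathrm{Diff}_0(M)$ be the group of diffeomorphisms smoothly isotopic to the identity. Along an isotopy $\phi_t$ one has $\frac{d}{dt}\phi_t^*\xi=L_{v_t}\phi_t^*\xi$ with $v_t=(D\phi_t)^{-1}\dot\phi_t$. Hence $F(\phi^*\xi)=F(\xi)$ for all $\phi\in\mathrm{Diff}_0(M)$ and $\xi\in\cP$. Differentiating this identity in $\xi$ by means of~\eqref{eq:DF}, we find for every smooth $1$-form $\alpha$ that
$$
\int_M\phi^*\alpha\wedge W_i(\phi^*\xi)=\int_M\alpha\wedge W_i(\xi)=\int_M\phi^*\alpha\wedge\phi^*W_i(\xi)\,.
$$
Thus both $W=W_1$ and $W=W_2$ satisfy
\begin{equation}\label{eq:equivariance}
W(\phi^*\xi)=\phi^*W(\xi)\qquad\text{for all }\phi\in\mathrm{Diff}_0(M)\,.
\end{equation}

\medskip
\noindent\textbf{Step 3:} We now use this larger symmetry to determine $W_1$ and $W_2$.

\begin{lemma}[Squeeze]\label{lem:squeeze}
Let $W:\cP_0\to\mathcal V$ be a continuous map satisfying~\eqref{eq:equivariance}. Suppose that for each $\xi=(\omega,B)$ the field $W(\xi)$ is divergence-free in the sense of distributions and $W(\xi)\times B=0$. Then $W(\xi)=c(\xi)B$ for a continuous function $c:\cP_0\to\R$.
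\end{lemma}

\begin{proof}
Where $B\ne0$, write $W(\xi)=j_\xi B$. The value $j_\xi(p)$ is continuous in $(\xi,p)$ as long as $B(p)\ne0$. In a flow box the divergence condition reads $\partial_zj_\xi=0$, so $j_\xi$ is constant along the orbits of $B$.

Fix $\xi$ and a flow box $I_1\times I_2\times I_3$ of $B$. We claim that $j_\xi=j_\xi(x,y)$ does not depend on $x$. After translating $y$, it suffices to compare $j_\xi(x_0,0)$ and $j_\xi(x_1,0)$. Choose the following smooth functions:
\begin{itemize}
\item $\gamma:I_3\to I_1$, equal to $x_0$ near the lower end of $I_3$ and to $x_1$ near the upper end;
\item $\psi\in C_c^\infty(I_1\times I_3)$ with $\psi(\gamma(z),z)=\gamma'(z)$;
\item $\chi\in C_c^\infty(I_1\times I_3)$ with $0\le\chi\le1$ and $\chi=1$ on $\supp\psi$;
\item $\rho\in C_c^\infty(I_2)$ with $\rho(0)=0$, $\rho'(0)=1$ and $\rho'\le1$.
\end{itemize}
The curve $\Gamma=\{(\gamma(z),0,z)\}$ is tangent to $\partial_z+\psi\,\partial_x$. Take points $p=(x_0,0,z_0)$ and $q=(x_1,0,z_1)$ of $\Gamma$ so close to its ends that $\chi$ vanishes near them. For $0\le s\le1$ define
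$$
\phi_s(x,y,z):=\big(x,\;y-s\chi(x,z)\rho(y),\;z\big)\,,\qquad
B_s:=\phi_s^*B+(1-s)\,d\big(\psi(x,z)\rho(y)\,dz\big)\,,
$$
with $\phi_s=\mathrm{id}$ outside the box, and put $\xi_s:=(\phi_s^*\omega,B_s)$. For $s<1$ we have $1-s\chi\rho'>0$, so $\phi_s\in\mathrm{Diff}_0(M)$. The limit $\phi_1$ need not be a diffeomorphism, but it is a smooth map of $M$. Hence $\phi_s^*\xi$ and $\xi_s$, $0\le s\le1$, are continuous paths in $\cP_0$ with the \emph{same endpoint} $\xi_1=\phi_1^*\xi$. All these pairs agree with $\xi$ near $p$ and $q$.

Consider the first path. Since $\phi_s$ is the identity near $p$ and $q$, \eqref{eq:equivariance} shows that $j_{\phi_s^*\xi}=j_\xi$ at both points for $s<1$. Letting $s\to1$ gives
$$
j_{\xi_1}(p)=j_\xi(p)\,,\qquad j_{\xi_1}(q)=j_\xi(q)\,.
$$
Now consider the second path. We have $\phi_s^*B=dx\wedge d(y-s\chi\rho)$ and $\chi\psi=\psi$. So at points of the plane $y=0$,
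$$
B_s=(1-s\chi)\,\partial_z+(1-s)\psi\,\partial_x=(1-s\chi)\,(\partial_z+\psi\,\partial_x)\,.
$$
For every $s<1$, the curve $\Gamma$ is therefore an arc of an orbit of $B_s$, and $j_{\xi_s}(p)=j_{\xi_s}(q)$. Letting $s\to1$ gives $j_{\xi_1}(p)=j_{\xi_1}(q)$. Hence $j_\xi(p)=j_\xi(q)$, as claimed.

The same claim in the flow box coordinates $(y,-x,z)$ shows that $j_\xi$ does not depend on $y$. So $j_\xi$ is locally constant. If $B$ has finitely many zeros, their complement is connected and dense, and on all of $M$ we obtain
$$
W(\xi)=c(\xi)B\,,\qquad\text{where}\quad c(\xi):=\frac{\int_MW(\xi)\cdot B\,d\mu}{\int_M|B|^2\,d\mu}\,.
$$
The function $c$ is continuous on $\cP_0$, so by (b) this identity holds for every $\xi\in\cP_0$.
\end{proof}

Since $W_1\times B=E_1=0$, the lemma yields $W_1=c_1(\xi)B$ on $\cP_0$. By~\eqref{eq:equivariance}, $c_1(\phi^*\xi)=c_1(\xi)$. Hence $W:=W_2-c_1(\xi)\,\omega$ is continuous, divergence-free and satisfies~\eqref{eq:equivariance}, while $W\times B=E_2=0$. A second application of the lemma yields $W_2=c_1(\xi)\,\omega+c_2(\xi)B$. Inserting both formulas in~\eqref{eq:DF}, we find along any smooth path $(\omega_t,B_t)$ in $\cP_0$ that
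\begin{equation}\label{eq:derivative}
\frac{d}{dt}F(\omega_t,B_t)=c_1\,\frac{d}{dt}H(\omega_t,B_t)+\frac{c_2}{2}\,\frac{d}{dt}H(B_t,B_t)\,.
\end{equation}

\medskip
\noindent\textbf{Step 4:} It remains to integrate~\eqref{eq:derivative}. Let $\xi,\xi'\in\cP$ satisfy $\mathfrak H(\xi)=\mathfrak H(\xi')$.

Every coordinate ball supports exact fields of either sign of helicity. Indeed, if $\theta$ is a bump function and $\alpha=\theta\,(dz\pm x\,dy)$, then $\alpha\wedge d\alpha=\pm\theta^2\,dx\wedge dy\wedge dz$. Take five such fields of each sign, in ten disjoint balls. For each sign, some nonzero combination of the five is $H$-orthogonal to the four components of $\xi$ and $\xi'$. After normalization, these combinations $e_+,e_-\in\X(M)$ satisfy $H(e_\pm,e_\pm)=\pm1$ and $H(e_+,e_-)=0$. The affine map
$$
\sigma:\R^2\to\cP\,,\qquad\sigma(a,b):=\Big(b\,(e_++e_-),\;\frac{a+1}{2}\,e_++\frac{a-1}{2}\,e_-\Big)
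$$
then has $\mathfrak H\circ\sigma=\mathrm{id}$. For $(a,b)=\mathfrak H(\xi)$, consider the path
$$
(\omega_t,B_t):=(\cos t)\,\xi+(\sin t)\,\sigma(a,b)\,,\qquad0\le t\le\pi/2\,.
$$
By orthogonality, $\mathfrak H(\omega_t,B_t)=(\cos^2t+\sin^2t)(a,b)$ is constant. For $t>0$ the path lies in $\cP_0$, because $H(B_t,e_++e_-)=\sin t\ne0$. Now~\eqref{eq:derivative} and continuity at $t=0$ give $F(\xi)=F(\sigma(a,b))$. The same holds for $\xi'$, so $F(\xi)=F(\xi')$.

Thus $F$ is constant on each level set of $\mathfrak H$ in $\cP$. Fix one map $\sigma$ as above and put $f:=F\circ\sigma$. This function is $C^1$ because $\sigma$ is affine, and $F=f\circ\mathfrak H$ on $\cP$. By (a) and continuity, $F=f\circ\mathfrak H$ on all of $\X^1(M)\times\X^1(M)$. This proves Theorem~\ref{thm:main}. \qed

\section{Appendix: Fields of higher regularity}\label{sec:appendix}

Let $\X^k(M)$ be the space of exact $C^k$ fields with the $C^k$ norm. As in~\cite{KPY2}, regular integral invariants in this class are defined by replacing $\X^1(M)$ with $\X^k(M)$ throughout Definition~\ref{def:regInt}. For $k\ge4$ the following result is due to~\cite{KPY2}, where $k=\infty$ is also treated. To our knowledge the cases $k=2,3$ are new.

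\begin{theorem}
Theorem~\ref{thm:main} and Corollary~\ref{cor} hold with $\X^k(M)$ in place of $\X^1(M)$, for every finite $k\ge1$.
\end{theorem}

\begin{proof}
Give $\cP$ the $C^k$ topology. Fact (a) holds in the $C^k$ norm with the same proof, and the limits in Lemma~\ref{lem:squeeze} are $C^\infty$ limits. So only Lemma~\ref{lem:shear} needs attention. It is now applied to maps $E$ that are continuous with values in $C^{k-1}$ fields, so $J$ and $J'$ are of class $C^k$.

In its proof take $h_0=y^{k+1}/(k+1)!$ near the origin, and replace the factor $r^2$ by $r^{k+1}$. Then $\|h\|_{C^{k+1}}\le\|h_0\|_{C^{k+1}}$, and $\delta$ is again independent of $N$. Put
$$
\Lambda:=Z^kJ'\,,\qquad Z:=J_x\,\partial_y-J_y\,\partial_x\,.
$$
This expression involves only derivatives of $J$ and $J'$ of orders $1$ to $k$, so~\eqref{eq:bounds} can still be arranged. The Poincar\'e map between two crossings preserves the Hamiltonian field $Z$ of $J$ and the restriction of $dJ'$, hence it preserves $\Lambda$. In~\eqref{eq:shear} the shift of $x$ becomes $\delta(y-y_i)^k/k!$, which gives
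$$
J'(x,y,0)-J'(x,y,\ell)=\delta\,J'_x(p_i,\ell)\,\frac{(y-y_i)^k}{k!}+o\big(|(x,y)-p_i|^k\big)\,.
$$
This determines the $k$-jet of the left-hand side at $p_i$. Applying $Z^k$ at that point, we obtain
$$
\Lambda(p_i,0)-\Lambda(p_i,\ell)=\delta\,J_x(p_i)^k\,J'_x(p_i,\ell)\ge\delta\varepsilon^{k+1}\,.
$$
Summing over $i$ leads to the same contradiction.
\end{proof}

\end{document}
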